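\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\OD}{\mathcal{OD}}
\newcommand{\PD}{\mathcal{PD}}
\newcommand{\OPD}{\mathcal{OPD}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\GL}{GL}

\title[Cohen--Macaulay posets of partial decompositions]
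{Cohen--Macaulay posets of partial decompositions in spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the posets of partial decompositions and of ordered partial decompositions of a spherical building are Cohen--Macaulay, as conjectured by Piterman, Shareshian and Welker.
The proof rests on a computation of the homotopy type of every link in the common basis complex: each link is a wedge of spheres of a single dimension, which is read off from a convex hull.

It follows that the common basis complex of a building of rank $r$ has a Cohen--Macaulay $(2r-1)$-skeleton, which is optimal for thick buildings, and that the poset of partial direct sum decompositions of a finite-dimensional vector space is Cohen--Macaulay over every division ring.
For a finite reductive group, the spheres in the common basis complex are counted by the elliptic maximal tori.
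\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $V$ be a vector space of dimension $n\geq 2$.
The common basis complex $\CB(V)$ of J.~Rognes \cite{Rognes} has the proper non-zero subspaces of $V$ as vertices, and a set of subspaces is a simplex if one basis of $V$ contains a basis of each of them.
Rognes conjectured that $\CB(V)$ is $(2n-4)$-connected, and J.~Miller, P.~Patzt and J.~Wilson proved this over every field \cite{MPW}.
(His conjecture also covers Euclidean domains, where it has recently been disproved \cite{BMP}.)
By work of B.~Br\"uck, K.~Piterman and V.~Welker \cite{BPW}, $\CB(V)$ has the homotopy type of the poset $\PD(V)$ of non-empty sets of proper non-zero subspaces whose sum is direct, ordered by refinement.
Over finite fields more is known: P.~Hanlon, P.~Hersh and J.~Shareshian \cite{HHS} showed that $\PD(V)$ is Cohen--Macaulay.

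In \cite{PSW}, Piterman, Shareshian and Welker carried these objects over to an arbitrary spherical building $\Delta$, not necessarily thick.
We write $r=\dim\Delta+1$ for its rank.
A Levi sphere is the convex hull of two opposite simplices.
Their definitions are the following.
\begin{itemize}
\item $\CB(\Delta)$ is the simplicial complex of all sets of vertices that lie in an apartment.
\item $\D(\Delta)$ is the poset of non-empty Levi spheres, and $\OD(\Delta)$ is the poset of ordered pairs of non-empty opposite simplices. Both are ordered by reverse inclusion.
\item $\PD(\Delta)$ and $\OPD(\Delta)$ are the disjoint unions of the face poset of $\Delta$ with $\D(\Delta)$ and $\OD(\Delta)$, respectively. A simplex $\sigma$ is below an element $x$ of the second part if some apartment contains both $\sigma$ and $x$.
\end{itemize}
They proved that $\PD(\Delta)\simeq\CB(\Delta)$ and $\OPD(\Delta)\simeq\Delta*\Delta$, and that these are wedges of $(2r-1)$-spheres \cite[Theorems 1.1 and 1.3]{PSW}.
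They conjectured that the upper interval above any non-empty simplex of $\Delta$ is spherical as well, so that both posets are Cohen--Macaulay \cite[Conjecture 6.8]{PSW}.

We prove this conjecture in a stronger, relative form.
Given a set $A$ of simplices contained in an apartment, define $\D(\Delta,A)$, $\OD(\Delta,A)$, $\PD(\Delta,A)$ and $\OPD(\Delta,A)$ as above, but using only the apartments that contain $A$ (Definition \ref{def:relative}).
For $A=\emptyset$ these are the original posets.

\begin{theorem}
\label{thm:CM}
Let $\Delta$ be a spherical building of rank $r$, and let $A$ be any set of simplices contained in an apartment.
Then $\PD(\Delta,A)$ and $\OPD(\Delta,A)$ are Cohen--Macaulay of dimension $2r-1$, and $\D(\Delta,A)$ and $\OD(\Delta,A)$ are Cohen--Macaulay of dimension $r-1$.

In particular, $\PD(\Delta)$ and $\OPD(\Delta)$ are Cohen--Macaulay, and for every non-empty simplex $\sigma$ the intervals $\PD(\Delta)_{\succ\sigma}$ and $\OPD(\Delta)_{\succ\sigma}$ are spherical of dimension $2\dim\Delta-\dim\sigma$.
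\end{theorem}

Here and below, Cohen--Macaulay is meant in the homotopy sense.
For $A=\emptyset$, the statement on $\OD$ is a theorem of A.~von Heydebreck \cite{vH}, and the statement on $\D$ is \cite[Corollary 1.2]{PSW}.
We obtain new proofs of both.

Theorem \ref{thm:CM} is a consequence of our second result, which describes all links in $\CB(\Delta)$.
A convex subcomplex $K$ of an apartment can be viewed as a polyhedral cone.
Let $F_1,\ldots,F_f$ be the facets of this cone.
Choose a maximal simplex $p_i$ of $F_i$.
The link of $p_i$ in $K$ is a single vertex, and we let $U_i$ be the set of vertices opposite to it in the building $\Lk_\Delta(p_i)$.
We regard $U_i$ as a discrete space.

\begin{theorem}
\label{thm:links}
Let $\Delta$ be a spherical building, let $B$ be a simplex of $\CB(\Delta)$, and let $K$ be the convex hull of $B$.
If $B$ is not the whole vertex set of $K$, then the link of $B$ is a cone.
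Otherwise, for any maximal simplex $\sigma$ of $K$,
\[ \Lk_{\CB(\Delta)}(B)\ \simeq\ \CB(\Lk_\Delta(\sigma)) * U_1 * \cdots * U_f. \]
This is a wedge of spheres of dimension $2(\dim\Delta-\dim K)+f-1$, and it is not contractible if $\Delta$ is thick.
\end{theorem}

The closest earlier result is \cite[Proposition 4.7]{PSW}, which gives the displayed formula when $K$ is a Levi sphere, that is, when $f=0$.
Theorem \ref{thm:links} shows that the connectivity predicted by Rognes persists in all links.

\begin{corollary}
\label{cor:skeleton}
Let $\Delta$ be a spherical building of rank $r$.
The link in $\CB(\Delta)$ of a simplex with $k$ vertices is $(2r-2-k)$-connected, so the $(2r-1)$-skeleton of $\CB(\Delta)$ is Cohen--Macaulay.
If $\Delta$ is thick, no larger skeleton is Cohen--Macaulay.
\end{corollary}

The same method applies to the poset $\PD(V)$ itself, which is not isomorphic to the poset $\PD(\Delta)$ of the building of $V$ in general.
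It removes the finiteness hypothesis from the theorem of Hanlon, Hersh and Shareshian.

\begin{corollary}
\label{cor:vector}
Let $V$ be a vector space of dimension $n\geq2$ over a division ring.
Then $\PD(V)$ is Cohen--Macaulay of dimension $2n-3$.
\end{corollary}

We also decompose the higher buildings $T^k(\Delta)$ for all $k\geq 2$ (Theorem \ref{thm:higher}), and count the spheres in $\CB(\Delta)$ for a finite reductive group (Proposition \ref{prop:tori}).
Finally, we answer \cite[Question 4.5]{PSW} on the dimension of the poset of convex subcomplexes (Proposition \ref{prop:dimension}).

Our proofs use the poset $Y(\Delta)$ of convex subcomplexes of apartments and the convex hull maps into it, both taken from \cite{PSW}.
In type $A$, sorting simplices by their convex hull is close in spirit to Rognes' filtration by partial orders \cite{Rognes}, and the use of $\Delta*\Delta$ as the source of connectivity goes back to \cite{MPW}.
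The new step is the computation of the upper intervals of $Y(\Delta)$, which we carry out by ordering Levi spheres lexicographically.
The poset $Y(\Delta)$ is not Cohen--Macaulay in general, and the connectivity of an upper interval depends on the number of facets of a cone.
The fact that a pointed cone of dimension $d$ has at least $d$ facets then gives exactly the bound required for Theorem \ref{thm:CM}.

\subsection*{Organization of the article}
Section \ref{sec:prelim} collects the tools from topology and from the theory of buildings.
The upper intervals of $Y(\Delta)$ are computed in Section \ref{sec:intervals}.
Theorem \ref{thm:links} is proved in Section \ref{sec:CB}.
Section \ref{sec:CM} contains a general Cohen--Macaulay criterion, from which we deduce Theorem \ref{thm:CM} and Corollary \ref{cor:skeleton}.
In Section \ref{sec:groups} we turn to vector spaces and finite reductive groups.

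\section{Preliminaries}
\label{sec:prelim}

Every space is $m$-connected for $m\leq-2$, and $(-1)$-connected means non-empty.
The empty space is the sphere of dimension $-1$, and it is the unit for the join.
The join of an $m$-connected space and an $m'$-connected space is $(m+m'+2)$-connected.
A wedge of no spheres is a point.

\subsection{Simplicial complexes and posets}
Simplicial complexes contain the empty simplex, while face posets do not.
We write $|\gamma|$ for the number of vertices of a simplex $\gamma$.
We use the classical link $\Lk_Z(\gamma)=\{\delta\setminus\gamma : \gamma\subseteq\delta\in Z\}$.
Topological properties of a poset are those of its order complex.

Following \cite{HW}, a complex $Z$ is \emph{weakly Cohen--Macaulay of dimension $d$} if $\Lk_Z(\gamma)$ is $(d-|\gamma|-1)$-connected for every $\gamma\in Z$, including $\gamma=\emptyset$.
It is \emph{Cohen--Macaulay} if this holds with $d=\dim Z$.
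If $Z$ is weakly Cohen--Macaulay of dimension $d$, then it is so for every smaller value of $d$, and its $d$-skeleton is Cohen--Macaulay of dimension $d$.

Joins and barycentric subdivisions of Cohen--Macaulay complexes are Cohen--Macaulay \cite[\S8]{Quillen}.
The proper part of a finite upper semimodular lattice of rank $k$ is shellable, hence Cohen--Macaulay of dimension $k-2$ \cite{Bj80}.
Two order-preserving maps are homotopy inverse if both composites are comparable with the identity \cite[1.3]{Quillen}.
If $P$ and $Q$ are posets with least elements $0_P$ and $0_Q$, then by \cite[Proposition 1.9]{Quillen}
\begin{equation}
\label{eq:product}
(P\times Q)\setminus\{(0_P,0_Q)\}\ \simeq\ P_{>0_P}*Q_{>0_Q}.
\end{equation}

We need the following wedge decomposition; see \cite[Proposition 5.1]{PW}, \cite[Theorem 2.2]{PSW} and \cite[Theorem 2.5]{BWW}.

\begin{theorem}
\label{thm:wedge}
Let $g:P\to Q$ be an order-preserving map of finite-dimensional posets, with $Q$ connected.
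Suppose that for all $q\in Q$ the poset $g^{-1}(Q_{\leq q})$ is non-empty and the inclusion of $g^{-1}(Q_{<q})$ into it is null-homotopic.
Then
\[ P\ \simeq\ Q\vee\bigvee_{q\in Q} g^{-1}(Q_{\leq q})*Q_{>q}. \]
\end{theorem}

The next two lemmas are standard; the first is a variant of Quillen's fiber theorems \cite{Quillen}.

\begin{lemma}
\label{lem:fiber}
Let $g:P\to Q$ be order-preserving, where $Q$ is finite-dimensional and has a least element.
If $g^{-1}(Q_{\leq q})*Q_{>q}$ is $m$-connected for all $q\in Q$, then $P$ is $m$-connected.
\end{lemma}

\begin{proof}
We may assume $m\geq-1$.
Order the disjoint union $C=P\sqcup Q$ by keeping both orders and declaring $p<q$ if $g(p)\leq q$.
Then $C$ deformation retracts onto $Q$, so it is contractible.
Build $C$ from $P$ by adding the elements of $Q$ in order of decreasing height.
Elements of equal height are incomparable, and adding $q$ attaches a cone along $g^{-1}(Q_{\leq q})*Q_{>q}$.
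Hence the pair $(C,P)$ is $(m+1)$-connected, and $P$ is $m$-connected.
\end{proof}

\begin{lemma}
\label{lem:gluing}
Let $d\geq1$, and let $Z$ be the union of a non-empty well-ordered family of contractible subcomplexes $Z_i$.
Suppose that, for each index $i$ other than the first, $Z_i\cap\bigcup_{j<i}Z_j$ is contractible or homotopy equivalent to $S^{d-1}$.
Then $Z$ is homotopy equivalent to a wedge of $d$-spheres, one for each index of the second kind.
\end{lemma}

\begin{proof}
Put $Z_{<i}=\bigcup_{j<i}Z_j$.
By transfinite induction we construct compatible homotopy equivalences from wedges of $d$-spheres to the complexes $Z_{<i}$.
Since $Z_{<i}$ is $(d-1)$-connected, the inclusion $Z_i\cap Z_{<i}\hookrightarrow Z_{<i}$ is null-homotopic.
So $Z_{<i}\cup Z_i$ is homotopy equivalent, relative to $Z_{<i}$, to $Z_{<i}$ or to $Z_{<i}\vee S^d$.
At limit stages we take unions, which preserve weak equivalences by compactness.
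\end{proof}

\subsection{Buildings}
From now on, $\Delta$ is a spherical building of rank $r\geq0$ with its complete system of apartments.
Our references are \cite{AB,Tits}.
We view an apartment $\Sigma$ as the fan cut out by the reflecting hyperplanes of a finite Coxeter group in $\mathbb{R}^r$.
Vertices are unit vectors, simplices are simplicial cones, and the empty simplex is the origin.
Roots are closed half-spaces, walls are hyperplanes, and the opposite of $\sigma$ in $\Sigma$ is $-\sigma$.
A subcomplex of $\Sigma$ is \emph{convex} if it is an intersection of roots; this includes $\Sigma$ and $\{\emptyset\}$.
The \emph{Levi spheres} of $\Sigma$ are the convex subcomplexes that are linear subspaces.
The span of a simplex $\sigma$ is a Levi sphere, and it is the convex hull of $\sigma$ and $-\sigma$.

We use the following facts.
\begin{itemize}
\item[(B1)] Any two simplices lie in an apartment. If $\Sigma,\Sigma'$ are apartments, then $\Sigma\cap\Sigma'$ is convex in both, and some type-preserving isomorphism $\Sigma\to\Sigma'$ fixes $\Sigma\cap\Sigma'$ pointwise. Such an isomorphism is a linear isometry that carries roots to roots \cite[Chapters 3 and 4]{AB}.
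\item[(B2)] For $\sigma\in\Delta$, the link $\Lk_\Delta(\sigma)$ is a spherical building of rank $r-|\sigma|$, thick if $\Delta$ is. If $\sigma\in\Sigma$, then $\Lk_\Sigma(\sigma)$ is one of its apartments, realized in the quotient of $\mathbb{R}^r$ by the span of $\sigma$ \cite[Chapters 3 and 4]{AB}.
\item[(B3)] If $\sigma$ is a maximal simplex of a Levi sphere $X$, then every apartment of $\Lk_\Delta(\sigma)$ equals $\Lk_\Sigma(\sigma)$ for some apartment $\Sigma\supseteq X$ \cite[Proposition 2.1]{vH}, \cite[Lemma 2.5]{PSW}.
\item[(B4)] For $r\geq1$, $\Delta$ is a wedge of $(r-1)$-spheres, indexed by the chambers opposite to a fixed chamber \cite[Theorem 4.73]{AB}.
\end{itemize}

\subsection{Convex subcomplexes}
\label{sub:convex}
Let $\oY(\Delta)$ be the poset of all convex subcomplexes of apartments, ordered by inclusion.
It is finite-dimensional, and its least element is $\{\emptyset\}$.
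Removing this element gives the poset $Y(\Delta)$ of \cite{PSW}.
By (B1), a member of $\oY(\Delta)$ is convex in every apartment containing it, and its structure as a polyhedral cone does not depend on that apartment.
Moreover, $\oY(\Delta)$ is closed under intersections.
So a set $A$ of simplices contained in an apartment has a convex hull $\Conv(A)\in\oY(\Delta)$, which lies in every apartment containing $A$.

For $M\in\oY(\Delta)$, let $\lin M=M\cap(-M)$ be the largest Levi sphere contained in $M$.
We put
\[ \rk M=\dim M+1,\qquad \ell(M)=\rk(\lin M),\qquad f(M)=\text{number of facets of the cone }M. \]
Thus $\rk M$ is the dimension of $M$ as a cone, and every maximal simplex of $M$ has $\rk M$ vertices.
Inside the span of $M$, the subspace $\lin M$ is the intersection of the $f(M)$ facet hyperplanes.
Therefore
\begin{equation}
\label{eq:facets}
f(M)\ \geq\ \rk M-\ell(M).
\end{equation}

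If $M$ is a Levi sphere, it triangulates a sphere.
Otherwise it is contractible, since $-x\notin M$ for $x$ in the relative interior of the cone, and we can contract along segments to $x$.
For $\tau\in M\subseteq\Sigma$, the link $\Lk_M(\tau)$ is a convex subcomplex of $\Lk_\Sigma(\tau)$ of rank $\rk M-|\tau|$.
It follows that $M$ is Cohen--Macaulay.

A \emph{half} of a Levi sphere $X$ is a convex subcomplex $h\subseteq X$ that is a half-space of $X$.
Its boundary $\partial h$ is a Levi sphere.
Every convex subcomplex of $X$ is an intersection of halves of $X$.

\section{Upper intervals in the poset of convex subcomplexes}
\label{sec:intervals}

Let $a$ be a simplex and $p$ a face of $a$ of codimension one.
We write $U(p,a)$ for the set of simplices $p\cup\{u\}$ such that $u$ is opposite to the vertex $a\setminus p$ in $\Lk_\Delta(p)$.

Throughout this section we fix $K\in\oY(\Delta)$ and a maximal simplex $\sigma$ of $K$, and we put $f=f(K)$.
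For $1\leq i\leq f$, let $p_i$ be a maximal simplex of the $i$th facet of $K$, and let $a_i$ be the unique maximal simplex of $K$ containing $p_i$.
The set $U_i=U(p_i,a_i)$ is in obvious bijection with the set $U_i$ of the introduction.

\begin{theorem}
\label{thm:interval}
We have $\oY(\Delta)_{>K}\simeq Y(\Lk_\Delta(\sigma))*U_1*\cdots*U_f$.
\end{theorem}

A convex subcomplex can grow transversally to its span or inside its span.
We first separate these two possibilities, and then study the second.

\subsection{Splitting the interval}
Let
\[ E=\{M\in\oY(\Delta) : M\supseteq K,\ \rk M=\rk K\}. \]

\begin{lemma}
\label{lem:split}
We have $\oY(\Delta)_{>K}\simeq Y(\Lk_\Delta(\sigma))*E_{>K}$.
\end{lemma}

\begin{proof}
Let $M\in\oY(\Delta)_{\geq K}$, and let $X$ be the span of $\sigma$ in an apartment containing $M$.
By (B1), $M\cap X$ does not depend on the apartment, and it lies in $E$.
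So we have an order-preserving map
\[ F:\oY(\Delta)_{\geq K}\to\oY(\Lk_\Delta(\sigma))\times E,\qquad F(M)=(\Lk_M(\sigma),\,M\cap X). \]

Conversely, take $(N_0,N_1)$ in this product.
The span of $N_1$ in some apartment is a Levi sphere in which $\sigma$ is maximal.
By (B3), some apartment contains both $N_1$ and all the simplices $\sigma\cup\tau$ with $\tau\in N_0$.
Let $G(N_0,N_1)$ be the convex hull of these simplices and $N_1$.
Then $G$ is order-preserving, and
\[ G(N_0,N_1)\subseteq M\iff (N_0,N_1)\leq F(M). \]
Here we use that $N_1$ lies in the span of $\sigma$ in every apartment containing $N_1$.
Hence $GF\leq\mathrm{id}$ and $FG\geq\mathrm{id}$.

The least element of the product is $F(K)=(\{\emptyset\},K)$.
If $F(M)=F(K)$, then $\sigma$ is maximal in $M$, so $M=M\cap X=K$.
If $G(N_0,N_1)=K$, then $(N_0,N_1)\leq F(K)$.
Thus $F$ and $G$ restrict to homotopy equivalences after the least elements are removed.
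Now apply \eqref{eq:product}.
\end{proof}

\subsection{Ordering the Levi spheres}
The following exchange property is the only tool we need to produce new Levi spheres.

\begin{lemma}
\label{lem:exchange}
Let $X$ be a Levi sphere, $h$ a half of $X$, and $p$ a maximal simplex of $\partial h$.
Let $a$ be the maximal simplex of $h$ containing $p$.
\begin{enumerate}
\item The second maximal simplex of $X$ containing $p$ lies in $U(p,a)$.
\item For every $b\in U(p,a)$, some Levi sphere of rank $\rk X$ contains $h$ and $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo the span of $p$, the subspace $X$ is a line, and its two rays are opposite vertices of $\Lk_\Delta(p)$.
This proves (1).

For (2), choose an apartment of $\Lk_\Delta(p)$ containing $a\setminus p$ and $b\setminus p$.
By (B3), it is the link of $p$ in an apartment $\Sigma'\supseteq\partial h$.
Then $\Sigma'$ contains $\Conv(\partial h,a)=h$.
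Let $X'$ be the span of $a$ in $\Sigma'$.
It contains $h$.
Its image modulo the span of $p$ is the line through $a\setminus p$, whose other ray is $b\setminus p$.
So $b\in X'$.
\end{proof}

Let $\Sp$ be the set of Levi spheres in $E$.
Every element of $E$ is contained in a member of $\Sp$, namely its span in any apartment.
For $X,X'\in\Sp$, an isomorphism of apartments as in (B1) restricts to a linear simplicial isomorphism
\[ \varphi_{X,X'}:X\to X' \]
that fixes $X\cap X'$ pointwise.
It is determined by the fact that it fixes the vertices of $\sigma$, which form a basis of $X$.
In particular, $\varphi_{X',X''}\circ\varphi_{X,X'}=\varphi_{X,X''}$.

Fix $X_0\in\Sp$.
We enlarge $K$ to $X_0$ by crossing one facet at a time.
Put $K_1=K$.
If $K_i\neq X_0$, choose a half $h_i$ of $X_0$ that defines a facet of $K_i$, and a maximal simplex $p_i$ of this facet.
Let $a_i\in K_i$ and $b_i\notin h_i$ be the two maximal simplices of $X_0$ containing $p_i$, and put
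\[ K_{i+1}=\Conv(K_i,b_i). \]
Since $p_i$ spans $\partial h_i$, we have:
\begin{equation}
\label{eq:onlyhalf}
\text{$h_i$ is the only half of $X_0$ that contains $a_i$ but not $b_i$.}
\end{equation}
So the halves containing $K_{i+1}$ are those containing $K_i$, with the exception of $h_i$.
The process therefore ends with $K_{t+1}=X_0$, where $h_1,\ldots,h_t$ are all the halves of $X_0$ containing $K$.

A half that defines a facet of $K$ and has not yet been used also defines a facet of $K_i$.
Hence we can, and do, cross the facets of $K$ in the first $f$ steps, using the simplices $p_i$ and $a_i$ fixed at the beginning of the section.
Writing $[f]=\{1,\ldots,f\}$, we then have for $I\subseteq\{1,\ldots,t\}$
\begin{equation}
\label{eq:irredundant}
\bigcap_{i\in I}h_i=K\iff I\supseteq[f].
\end{equation}

For $X\in\Sp$, we denote the images of $K_i,h_i,p_i,a_i,b_i$ under $\varphi_{X_0,X}$ by $K_i(X)$, $h_i(X)$, and so on.
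Put $U_i(X)=U(p_i(X),a_i(X))$.
By Lemma \ref{lem:exchange}(1), $b_i(X)\in U_i(X)$.
For $i\leq f$ we have $U_i(X)=U_i$, because $p_i,a_i\in K$.
The simplices $b_i(X)$ serve as coordinates on $\Sp$.

\begin{lemma}
\label{lem:coordinates}
Let $X,X'\in\Sp$ and $1\leq i\leq t$.
\begin{enumerate}
\item If $b_j(X)=b_j(X')$ for all $j\leq t$, then $X=X'$.
\item If $b_j(X)=b_j(X')$ for all $j<i$, then $U_i(X)=U_i(X')$. If moreover $b_i(X)\neq b_i(X')$, then $X\cap X'\subseteq h_i(X)$.
\item For every $b\in U_i(X)$ there is $X''\in\Sp$ with $h_i(X)\subseteq X''$, $b_j(X'')=b_j(X)$ for $j<i$, and $b_i(X'')=b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subcomplex $K_i(X)$ is the convex hull of $K$ and the $b_j(X)$ with $j<i$.
Taking $i=t+1$ gives (1).

In (2), we get $K_i(X)\subseteq X\cap X'$.
So $\varphi_{X,X'}$ fixes $p_i(X)$ and $a_i(X)$, and $U_i(X)=U_i(X')$.
If $b_i(X)\neq b_i(X')$, then $\varphi_{X,X'}$ moves $b_i(X)$, and hence $b_i(X)\notin X\cap X'$.
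Since $X\cap X'$ is convex, it lies in a half of $X$ that misses $b_i(X)$.
This half contains $a_i(X)$, so it is $h_i(X)$ by \eqref{eq:onlyhalf}.

For (3), Lemma \ref{lem:exchange}(2) gives $X''\in\Sp$ containing $h_i(X)$ and $b$.
The map $\varphi_{X,X''}$ fixes $K_i(X)\subseteq h_i(X)$.
So it fixes $p_i(X)$, $a_i(X)$ and the $b_j(X)$ with $j<i$.
It sends $b_i(X)$ to the second maximal simplex of $X''$ containing $p_i(X)$, which is $b$.
\end{proof}

Fix a well-ordering of the simplices of $\Delta$.
We well-order $\Sp$ by comparing the sequences $(b_1(X),\ldots,b_t(X))$ lexicographically.
Put
\[ J(X)=\{\,i : b_i(X)\neq\min U_i(X)\,\}. \]

\begin{lemma}
\label{lem:earlier}
Let $X\in\Sp$, and let $M\in E$ with $M\subseteq X$.
Then $M$ lies in a member of $\Sp$ that precedes $X$ if and only if $M\subseteq h_i(X)$ for some $i\in J(X)$.
\end{lemma}

\begin{proof}
Suppose $M\subseteq X'$ with $X'$ preceding $X$.
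Let $i$ be the first index at which their coordinates differ.
By Lemma \ref{lem:coordinates}(2), $M\subseteq h_i(X)$, and $b_i(X')$ is an element of $U_i(X)$ smaller than $b_i(X)$.
So $i\in J(X)$.
For the converse, apply Lemma \ref{lem:coordinates}(3) with $b=\min U_i(X)$.
\end{proof}

\begin{proposition}
\label{prop:E}
We have $E_{>K}\simeq U_1*\cdots*U_f$.
\end{proposition}

\begin{proof}
If $f=0$, then $K$ is a Levi sphere and both sides are empty.
If $f=1$, then $K$ is a half of each $X\in\Sp$.
So $E_{>K}=\Sp$ is an antichain, and it is in bijection with $U_1$ by Lemma \ref{lem:coordinates}.

Let $f\geq2$.
The poset $E_{>K}$ is the union of the intervals $(K,X]$ with $X\in\Sp$.
These are contractible order ideals.
By Lemma \ref{lem:earlier}, $(K,X]$ meets the union of the preceding intervals in
\[ Q_X=\bigcup_{i\in J(X)}(K,h_i(X)]. \]
The same lemma, with $M=K$, shows that $J(X)$ is empty only for the first $X$.

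Every non-empty intersection of the ideals $(K,h_i(X)]$ has a greatest element.
By the nerve theorem \cite[Theorem 10.6]{Bj95} and \eqref{eq:irredundant}, $Q_X$ is homotopy equivalent to the simplicial complex
\[ \{\,I\subseteq J(X) : I\not\supseteq[f]\,\}. \]
Assume $J(X)\neq\emptyset$.
If $J(X)\not\supseteq[f]$, this complex is a simplex.
If $J(X)\supsetneq[f]$, it is a cone over any vertex outside $[f]$.
If $J(X)=[f]$, it is the boundary of an $(f-1)$-simplex.

By Lemma \ref{lem:gluing}, $E_{>K}$ is a wedge of $(f-1)$-spheres indexed by the $X$ with $J(X)=[f]$.
For such an $X$ the first $f$ coordinates are non-minimal and the others are minimal.
By Lemma \ref{lem:coordinates}, every choice of non-minimal elements of $U_1,\ldots,U_f$ occurs for exactly one such $X$.
So the index set is $\prod_i(U_i\setminus\{\min U_i\})$.
The join $U_1*\cdots*U_f$ is a wedge of $(f-1)$-spheres with the same index set.
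\end{proof}

Lemma \ref{lem:split} and Proposition \ref{prop:E} prove Theorem \ref{thm:interval}.

\subsection{The dimension of the poset}
The chain $K_1\subsetneq\cdots\subsetneq K_{t+1}$ also helps to answer \cite[Question 4.5]{PSW}.

\begin{proposition}
\label{prop:dimension}
If $\Sigma$ is a finite Coxeter complex with $N$ walls, then $\dim Y(\Sigma)=\dim\Sigma+N$.
\end{proposition}

\begin{proof}
Take $K$ to be a chamber, so that $t=N$.
A full flag of faces of $K$, followed by $K_2,\ldots,K_{N+1}$, is a chain with $\rk\Sigma+N$ elements.

Say that a wall cuts $M$ if $M$ has points strictly on both sides of it.
Let $\psi(M)$ be $\rk M$ plus the number of walls that cut $M$.
Both summands are monotone in $M$, and $1\leq\psi\leq\rk\Sigma+N$ on $Y(\Sigma)$.
Suppose that $M\subsetneq M'$ have the same rank, and hence the same span.
Choose a root $\alpha$ containing $M$ but not $M'$.
Then $\partial\alpha$ does not contain the common span, so it cuts $M'$ but not $M$.
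Thus $\psi$ is strictly increasing, and no longer chain exists.
\end{proof}

\section{The common basis complex and its links}
\label{sec:CB}

We first pass from $\CB(\Delta)$ to $Y(\Delta)$.
The case $B=\emptyset$ of the next lemma is \cite[Lemma 4.4]{PSW}, and it gives $\CB(\Delta)\simeq Y(\Delta)$.

\begin{lemma}
\label{lem:linkY}
Let $B\in\CB(\Delta)$ and $K=\Conv(B)$.
If $B$ is the vertex set of $K$, then $\Lk_{\CB(\Delta)}(B)\simeq\oY(\Delta)_{>K}$.
Otherwise the link of $B$ is a cone.
\end{lemma}

\begin{proof}
A vertex of $K$ lies in every apartment containing $B$.
If it is not in $B$, it is therefore a cone point of the link.
If $B$ is the vertex set of $K$, taking convex hulls and taking vertex sets are homotopy inverse maps between $\{B'\in\CB(\Delta) : B'\supsetneq B\}$ and $\oY(\Delta)_{>K}$.
\end{proof}

\subsection{Higher buildings}
Let $T^k(\Delta)$ be the subcomplex of the $k$-fold join $\Delta^{*k}$ formed by the tuples $(\sigma_1,\ldots,\sigma_k)$ that lie in a common apartment.
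In type $A$ these are the higher Tits buildings of \cite{Rognes,MPW}.
By (B1), $T^2(\Delta)=\Delta*\Delta$.
For a Levi sphere $X$ we write $\Delta_X$ for the link in $\Delta$ of a chosen maximal simplex of $X$.

\begin{theorem}
\label{thm:higher}
If $r\geq1$ and $k\geq2$, then
\[ T^k(\Delta)\ \simeq\ \CB(\Delta)\vee\bigvee_{X\in\D(\Delta)}S^{\,k\rk X-1}*\CB(\Delta_X). \]
\end{theorem}

\begin{proof}
Let $g$ be the map from the face poset of $T^k(\Delta)$ to $Y=Y(\Delta)$ that sends a tuple to its convex hull.
The poset $Y\simeq\CB(\Delta)$ is connected, since any two vertices lie in an apartment.
The fiber $g^{-1}(Y_{\leq M})$ is the face poset of $M^{*k}$.
It is contractible unless $M$ is a Levi sphere $X$, in which case it is a sphere of dimension $k\rk X-1$.

If $\tau$ is a maximal simplex of $X$, then $(\tau,-\tau,\emptyset,\ldots,\emptyset)$ has convex hull $X$.
So $g^{-1}(Y_{<X})$ is a proper subcomplex of this sphere, and its inclusion is null-homotopic.
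By Theorem \ref{thm:interval} and Lemma \ref{lem:linkY}, $Y_{>X}\simeq\CB(\Delta_X)$.
The result now follows from Theorem \ref{thm:wedge}.
\end{proof}

For $k=2$ this decomposition also follows from \cite[Theorems 1.1 and 1.3]{PSW}.
The argument above gives a short independent proof of the following result of that paper.

\begin{corollary}[{\cite[Theorem 1.3]{PSW}}]
\label{cor:CBwedge}
The complex $\CB(\Delta)$ is homotopy equivalent to a wedge of $(2r-1)$-spheres.
\end{corollary}

\begin{proof}
For $r=0$ the complex is $S^{-1}$, and for $r=1$ it is a connected graph.
Let $r\geq2$.
By Theorem \ref{thm:higher}, $\CB(\Delta)$ is a homotopy retract of $\Delta*\Delta$, which is a wedge of $(2r-1)$-spheres by (B4).
So $\CB(\Delta)$ is simply connected, and its reduced homology is free and concentrated in degree $2r-1$.
\end{proof}

Combining Corollary \ref{cor:CBwedge} for links with Theorem \ref{thm:interval}, we obtain the estimate used in Section \ref{sec:CM}.

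\begin{corollary}
\label{cor:upper}
For every $M\in\oY(\Delta)$, the poset $\oY(\Delta)_{>M}$ is homotopy equivalent to a wedge of spheres of dimension $2(r-\rk M)+f(M)-1$.
\end{corollary}

\subsection{Thick buildings}
If $\Delta$ is a single apartment of positive rank, then $\CB(\Delta)$ is a simplex.
In the thick case, the wedge in Corollary \ref{cor:CBwedge} is never trivial.

\begin{proposition}
\label{prop:thick}
If $\Delta$ is thick, then $\widetilde H_{2r-1}(\CB(\Delta),\FF_2)\neq0$.
\end{proposition}

\begin{proof}
We may assume $r\geq1$.
All chains have coefficients in $\FF_2$.
Fix a chamber $c=\{v_1,\ldots,v_r\}$, and let $U_i$ be the set of the other chambers containing $c\setminus\{v_i\}$.
In an apartment $\Sigma\ni c$, let $x_1,\ldots,x_r$ be the coordinates with respect to the basis $v_1,\ldots,v_r$.
Let $\alpha_i(\Sigma)$ be the root $\{x_i\geq0\}$, and let $b_i(\Sigma)$ be the chamber of $\Sigma$ in $U_i$.

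\smallskip\noindent
\textbf{Step 1.} \emph{A cycle of $\Delta$ that avoids $c$.}
For $b\in U_i$, Lemma \ref{lem:exchange} gives an apartment $\Sigma[b]$ containing $\alpha_i(\Sigma)$ and $b$.
It is their convex hull, so it is unique.
By thickness, choose distinct $b_i^0,b_i^1\in U_i$.
Fix $\Sigma\ni c$, and for $\varepsilon\in\{0,1\}^r$ put
\[ \Sigma_\varepsilon=\Sigma[b_1^{\varepsilon_1}]\cdots[b_r^{\varepsilon_r}]. \]
In any apartment through $c$, the root $\alpha_i$ contains $b_j$ for $j\neq i$.
Hence $b_i(\Sigma_\varepsilon)=b_i^{\varepsilon_i}$ for all $i$.

Consider how the link of $v_j$ changes when we pass from an apartment $\Sigma'\ni c$ to $\Sigma'[b]$, where $b\in U_i$.
If $i=j$, it does not change, because $v_j$ lies in the interior of $\alpha_j(\Sigma')$.
If $i\neq j$, the new link is obtained from the old one by the same operation in the building $\Lk_\Delta(v_j)$.
So it depends only on the old link and on $b$.
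It follows that the link of $v_j$ in $\Sigma_\varepsilon$ is independent of $\varepsilon_j$.

Let $z$ be the sum of the fundamental cycles of all the $\Sigma_\varepsilon$.
The chambers containing $v_j$ cancel in pairs, so every chamber of $z$ is disjoint from $c$.
By (B1), $z$ is an $(r-1)$-cycle of $\Lambda=\Lk_{\CB(\Delta)}(c)$.

\smallskip\noindent
\textbf{Step 2.} \emph{The class of $z$ in $\Lambda$ is non-zero.}
Let $v\notin c$ be a vertex, and choose an apartment $\Sigma'$ containing $c$ and $v$.
The coordinates $x_i(v)$ do not depend on $\Sigma'$, and at least one is negative.
If $x_i(v)<0$, then $b_i(\Sigma')\in\Conv(c,v)$, so this chamber does not depend on $\Sigma'$ either.
Put
\[ \Psi(v)=\sum_{i\,:\,x_i(v)<0}|x_i(v)|\,b_i(\Sigma'). \]
Extending linearly and normalizing, we get a continuous map $\Psi:\Lambda\to U_1*\cdots*U_r$.

Let $d$ be a chamber disjoint from $c$, and take $\Sigma'$ containing both.
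If $d$ is opposite to $c$, then $\Psi$ maps $d$ isomorphically onto the simplex $\{b_1(\Sigma'),\ldots,b_r(\Sigma')\}$.
Otherwise some $x_i$ is non-negative on $d$, and $d$ is mapped into the boundary of this simplex.
Each $\Sigma_\varepsilon$ has exactly one chamber opposite to $c$.
Therefore
\[ \Psi_*[z]=\sum_\varepsilon\{b_1^{\varepsilon_1},\ldots,b_r^{\varepsilon_r}\}, \]
which is a non-zero cycle of top dimension.

\smallskip\noindent
\textbf{Step 3.} \emph{A non-zero class in $\CB(\Delta)$.}
Let $w$ be the image of the cycle $[\Sigma]*z$ under the simplicial map $\Delta*\Delta\to\CB(\Delta)$ that is the identity on both factors.
Sending a simplex $\gamma$ to $\gamma\setminus c$ if $c\subseteq\gamma$, and to $0$ otherwise, defines a chain map of degree $-r$ from $\CB(\Delta)$ to $\Lambda$.
A term $d_1\cup d_2$ of $w$, with $d_1\in\Sigma$ and $d_2$ in $z$, contains $c$ exactly when $d_1=c$.
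So this chain map sends $w$ to $z$, and $[w]\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:links}]
The description of the link follows from Lemma \ref{lem:linkY} and Theorem \ref{thm:interval}, and the dimension of the spheres is given by Corollary \ref{cor:upper}.

Suppose that $\Delta$ is thick.
By Proposition \ref{prop:thick}, $\CB(\Lk_\Delta(\sigma))$ is a non-trivial wedge of spheres.
It remains to see that $|U_i|\geq2$, that is, that a vertex $u$ of a thick spherical building has at least two opposites.
Choose a root $\alpha$ with $u$ in its interior.
By thickness and Lemma \ref{lem:exchange}, $\alpha$ lies in two different apartments.
They meet exactly in $\alpha$, so the opposites of $u$ in them are different.
\end{proof}

\begin{example}
For a vertex $v$, the link of $v$ in $\CB(\Delta)$ has the homotopy type of the join of $\CB(\Lk_\Delta(v))$ with the set of vertices opposite to $v$.
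In a projective plane of order $q$, it is a wedge of $\binom q2(q^2-1)$ spheres of dimension $2$.
The link of a chamber in that building is a wedge of $(q-1)^2$ circles.
\end{example}

\section{The Cohen--Macaulay property}
\label{sec:CM}

Fix a set $A$ of simplices of $\Delta$ that is contained in an apartment.
A collection of simplices and subcomplexes is \emph{$A$-compatible} if one apartment contains all of them together with $A$.

\subsection{A criterion}
Let $Z$ be a simplicial complex in which each vertex is assigned a set of simplices of $\Delta$, called its \emph{support}.
Assume that for every simplex $\gamma\in Z$ the supports of the vertices of $\gamma$ form an $A$-compatible collection.
For $M\in\oY(\Delta)$ with $A\subseteq M$, let $Z(M)$ be the full subcomplex of $Z$ on the vertices whose support is contained in $M$.

\begin{theorem}
\label{thm:criterion}
Let $d$ be an integer.
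Suppose that, for every $M\in\oY(\Delta)$ containing $A$, the complex $Z(M)$ is weakly Cohen--Macaulay of dimension $d-2(r-\rk M)-f(M)$.
Then $Z$ is weakly Cohen--Macaulay of dimension $d$.

In particular:
\begin{enumerate}
\item If every $Z(M)$ is weakly Cohen--Macaulay of dimension $\rk M+\ell(M)-1$, then $Z$ is weakly Cohen--Macaulay of dimension $2r-1$.
\item If every $Z(M)$ is weakly Cohen--Macaulay of dimension $\ell(M)-1$, then $Z$ is weakly Cohen--Macaulay of dimension $r-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\delta\in Z$, let $g(\delta)$ be the convex hull of $A$ and the supports of the vertices of $\delta$.
Fix $\gamma\in Z$.
The poset $P=\{\delta\in Z : \delta\supsetneq\gamma\}$ is the face poset of $\Lk_Z(\gamma)$.
The map $g$ sends it to $Q=\oY(\Delta)_{\geq g(\gamma)}$, which has a least element.

Let $M\in Q$, and put $e=2(r-\rk M)+f(M)$.
The fiber $g^{-1}(Q_{\leq M})$ is the face poset of $\Lk_{Z(M)}(\gamma)$, so it is $(d-e-|\gamma|-1)$-connected.
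By Corollary \ref{cor:upper}, $Q_{>M}=\oY(\Delta)_{>M}$ is $(e-2)$-connected.
Their join is $(d-|\gamma|-1)$-connected.
By Lemma \ref{lem:fiber}, so is $\Lk_Z(\gamma)$.

For the two special cases, \eqref{eq:facets} gives
\[ (2r-1)-e=2\rk M-f(M)-1\leq\rk M+\ell(M)-1, \]
and subtracting $r\geq\rk M$ gives $(r-1)-e\leq\ell(M)-1$.
\end{proof}

\subsection{Posets of partial decompositions}

\begin{definition}
\label{def:relative}
Let $\D(\Delta,A)\subseteq\D(\Delta)$ and $\OD(\Delta,A)\subseteq\OD(\Delta)$ be the subposets of $A$-compatible elements.
The poset $\PD(\Delta,A)$ is the disjoint union of $\D(\Delta,A)$ and the poset of non-empty $A$-compatible simplices, ordered by inclusion.
Between the two parts, we put $\sigma\prec x$ if the collection $\{\sigma,x\}$ is $A$-compatible.
The poset $\OPD(\Delta,A)$ is defined in the same way from $\OD(\Delta,A)$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:CM}]
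Let $Z$ be the order complex of one of the four posets.
The support of an element is the set of simplices that occur in it.
Consider a chain
\[ \sigma_1\subsetneq\cdots\subsetneq\sigma_i\prec x_1<\cdots<x_j, \]
where either part may be absent.
An apartment containing $A$, $\sigma_i$ and $x_1$ contains the whole chain.
So Theorem \ref{thm:criterion} applies to $Z$.
Let $M\in\oY(\Delta)$ contain $A$.

For $\OD(\Delta,A)$, the pairs supported in $M$ are the $(\tau,-\tau)$ with $\emptyset\neq\tau\in\lin M$.
So $Z(M)$ is the barycentric subdivision of $\lin M$.

For $\D(\Delta,A)$, the Levi spheres contained in $M$ are the non-zero intersections of walls contained in $\lin M$, taken in any apartment containing $M$.
Together with the origin, they form a geometric lattice of rank $\ell(M)$ under reverse inclusion.
So $Z(M)$ is empty if $\ell(M)=0$, and otherwise it is the cone over the proper part of this lattice.

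In both cases $Z(M)$ is Cohen--Macaulay of dimension $\ell(M)-1$.
By Theorem \ref{thm:criterion}(2), $Z$ is weakly Cohen--Macaulay of dimension $r-1$.

Now consider $\OPD(\Delta,A)$ or $\PD(\Delta,A)$.
Since $A\subseteq M$ and $M$ lies in an apartment, every non-empty simplex of $M$ is below every pair or Levi sphere supported in $M$.
Thus $Z(M)$ is the join of the barycentric subdivision of $M$ with one of the two complexes above.
As $M$ is Cohen--Macaulay, $Z(M)$ is Cohen--Macaulay of dimension $\rk M+\ell(M)-1$.
By Theorem \ref{thm:criterion}(1), $Z$ is weakly Cohen--Macaulay of dimension $2r-1$.

In a chain as above we have $i,j\leq r$.
Hence these values are the dimensions of the four posets, which are therefore Cohen--Macaulay.
Finally, the interval above a simplex $\sigma$ is the link of a full flag of non-empty faces of $\sigma$.
It is thus spherical of dimension $2r-1-|\sigma|=2\dim\Delta-\dim\sigma$.
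\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:skeleton}]
Take $A=\emptyset$ and $Z=\CB(\Delta)$, with each vertex as its own support.
Then $Z(M)$ is the full simplex on the vertices of $M$.
The Levi sphere $\lin M$ contains two opposite simplices with $\ell(M)$ vertices each.
At least $\rk M-\ell(M)$ vertices outside $\lin M$ are needed to span $M$.
So $Z(M)$ is a simplex of dimension at least $\rk M+\ell(M)-1$, and Theorem \ref{thm:criterion}(1) applies.

If $\Delta$ is thick, then $\CB(\Delta)$ has non-zero homology in degree $2r-1$ by Proposition \ref{prop:thick}.
The same holds for every skeleton of dimension at least $2r$, which therefore is not Cohen--Macaulay.
\end{proof}

\section{Vector spaces and reductive groups}
\label{sec:groups}

\subsection{Partial decompositions of a vector space}
We need one combinatorial lemma.
For a finite non-empty poset $P$, let $\Pi(P)$ be the set of families of pairwise disjoint non-empty order ideals of $P$, ordered by refinement.
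The members of a family are its blocks.
The least element of $\Pi(P)$ is the empty family, and the greatest is $\{P\}$.

\begin{lemma}
\label{lem:semimodular}
If $P$ has $\mu$ minimal elements, then $\Pi(P)$ is an upper semimodular lattice of rank $|P|+\mu-1$.
\end{lemma}

\begin{proof}
The join of two families is obtained from their union by merging overlapping ideals, so $\Pi(P)$ is a lattice.
For a family $d$ with union $I$, put $\rho(d)=|I|+\mu(I)-|d|$, where $\mu(I)$ is the number of minimal elements of $I$.
Each of the following moves increases $\rho$ by one:
\begin{enumerate}
\item[(a)] merge two blocks;
\item[(b)] add a minimal element $x\notin I$ of $P$ as a new block $\{x\}$;
\item[(c)] add a non-minimal element $x\notin I$ to a block that contains $P_{<x}$.
\end{enumerate}

Suppose $d<d'$, with unions $I$ and $I'$.
We claim that some move takes $d$ to a family that is still at most $d'$.
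If a block of $d'$ contains two blocks of $d$, use (a).
Otherwise $I\neq I'$, and we choose $x$ minimal in $I'\setminus I$.
If $x$ is minimal in $P$, use (b).
If not, $P_{<x}$ lies in $I$ and in one block of $d'$, hence in one block of $d$, and we use (c).

So the cover relations are exactly these moves, and $\rho$ is the rank function.
Let $d_1\neq d_2$ both cover $d$.
They cannot add the same element $x$, since $x$ determines the move.
Then $d_1\vee d_2$ is obtained from $d_1$ by adding the element, or merging the blocks, prescribed by $d_2$.
Hence it covers $d_1$, and by symmetry $d_2$.
Finally, $\rho(\{P\})=|P|+\mu-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vector}]
Let $\Delta$ be the building of $V$, of rank $r=n-1$.
Let $Z$ be the order complex of $\PD(V)$, and let the support of a partial decomposition be the set of its subspaces.
The subspaces in a chain of partial decompositions have a common basis, obtained by extending bases from the bottom of the chain upwards.
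So Theorem \ref{thm:criterion} applies with $A=\emptyset$.

Let $M$ be a convex subcomplex of the apartment of a basis $e_1,\ldots,e_n$.
As a cone in $\mathbb{R}^n/\mathbb{R}(1,\ldots,1)$, it is given by the inequalities $y_i\geq y_j$ for $i\preceq j$, where $\preceq$ is a preorder on $\{1,\ldots,n\}$.
Let $P$ be the associated poset of equivalence classes.
It has $\rk M+1$ elements and $\ell(M)+1$ connected components.
The vertices of $M$ are the coordinate subspaces given by the non-empty proper order ideals of $P$.
A sum of such subspaces is direct exactly when the ideals are disjoint.

Hence $Z(M)$ is the order complex of the proper part of $\Pi(P)$.
Each component of $P$ has a minimal element, so $\mu\geq\ell(M)+1$.
By Lemma \ref{lem:semimodular}, $Z(M)$ is Cohen--Macaulay of dimension
\[ |P|+\mu-3\ \geq\ \rk M+\ell(M)-1. \]
By Theorem \ref{thm:criterion}(1), $Z$ is weakly Cohen--Macaulay of dimension $2n-3$.
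Every chain lies in $Z(\Sigma)$ for some apartment $\Sigma$, and $\dim Z(\Sigma)=2n-3$.
So $\dim Z=2n-3$.
\end{proof}

\subsection{Finite reductive groups}
Let $G$ be a connected reductive group over $\FF_q$, and let $\Delta(G)$ be its building over $\FF_q$.
By a split Levi subgroup we mean the centralizer of an $\FF_q$-split torus, allowing $G$ itself.
These subgroups $L$ are in bijection with the Levi spheres $X$ of $\Delta(G)$, with $G$ corresponding to $\{\emptyset\}$, and $\Delta(G)_X\cong\Delta(L)$.
See \cite[3.1.7]{Serre}, and \cite[Section 7]{PSW} for details in the split case.
A maximal torus defined over $\FF_q$ is \emph{elliptic} if its largest split subtorus is central.

\begin{proposition}
\label{prop:tori}
The number of spheres in the wedge $\CB(\Delta(G))$ equals the number of elliptic maximal tori of $G$.
\end{proposition}

\begin{proof}
For a split Levi subgroup $L$, let $b(L)$ be the number of spheres in $\CB(\Delta(L))$, and let $e(L)$ be the number of elliptic maximal tori of $L$.
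Let $N$ be the number of positive roots of $G$ over the algebraic closure.
A chamber of $\Delta(G)$ has $q^N$ opposites.
By (B4) and Theorem \ref{thm:higher} with $k=2$,
\[ \sum_L b(L)=q^{2N}. \]
This also holds in rank $0$, where both sides are $1$.

By a theorem of Steinberg \cite[14.14]{Steinberg}, $G$ has $q^{2N}$ maximal tori defined over $\FF_q$.
Let $T$ be one of them, with largest split subtorus $T_s$.
Then $T$ is elliptic in $C_G(T_s)$.
Conversely, suppose that $T$ is elliptic in $L=C_G(S)$, with $S$ a split torus.
Then $S\subseteq T_s$ and $T_s$ is central in $L$, so $L=C_G(T_s)$.
Thus $\sum_L e(L)=q^{2N}$ as well.
By induction on the rank of the building, $b(G)=e(G)$.
\end{proof}

For $G=\GL_n$ this number is $|\GL_n(q)|/(n(q^n-1))$.
It agrees with the description in \cite{HHS} of the top homology of $\PD(\FF_q^n)$ as a representation induced from a linear character of the normalizer of a Coxeter torus; see also \cite[Section 3]{BPW}.

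\medskip
Our proof of Theorem \ref{thm:CM} goes through a fiber argument and does not produce a shelling.
We have not been able to decide the following.

\begin{question}
Are $\PD(\Delta)$ and $\OPD(\Delta)$ shellable for every spherical building $\Delta$?
\end{question}

\end{document}
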